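\documentclass[aps,prd,a4paper,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Can Nonlinear Structure Save Bulk Viscous Unified Dark Matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether nonlinear clustering can rescue models in which one fluid with bulk viscosity serves as both dark matter and dark energy. We derive exact inequalities along the fluid worldlines which hold in general relativity with no symmetry, for any density contrast, and for any viscosity $\eta(\rho)\geq0$. They show that a fluid element cannot even remain overdense unless it receives a pressure impulse fixed by the expansion history alone, or inherits an equivalent one from the initial data. For three times the present mean density this impulse is $0.4\rho_{\Lambda}/H_{0}$. We express the available impulse exactly in terms of momentum densities and stresses, and estimate that galaxy halos fall short by at least two orders of magnitude. A viscous fluid which accelerates the universe therefore cannot collapse into diffuse halos. We also treat causal viscosity and find that, for a $\Lambda$CDM expansion history, halos require a relaxation time of hundreds of Hubble times. In the truncated Israel--Stewart model which passes the linear test, persistent dwarf galaxy cores require $c_{b}^{2}\lesssim3\times10^{-12}$, below the whole interval previously allowed.
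\end{abstract}

\maketitle

\section{Introduction}

\label{sect:Introduction}

Supernova distances and the anisotropies of the cosmic microwave background (CMB) point to a universe dominated by a dark sector which does two different things \cite{SN,Planck}. It collapses into the halos that host galaxies, and it supplies a negative pressure which accelerates the expansion. The $\Lambda$CDM paradigm gives the first task to cold dark matter (CDM) and the second to a cosmological constant. Unified dark matter (UDM) models give both to one fluid. Bulk viscosity is an economical way of doing this, because a fluid with pressure $p=-\eta\theta$ is under tension whenever its expansion rate $\theta$ is positive \cite{Eckart,Barrow1988,Zimdahl2001}.

Li and Barrow \cite{LB} showed that the choice $\eta=\alpha\rho^{m}$ can reproduce the $\Lambda$CDM background, but that its linear perturbations are over-damped at late times. The gravitational potential then decays and spoils the large-angle CMB spectrum. They argued that this should be typical of all $\eta(\rho)$, and left open the effects of nonlinear averaging. Velten and Schwarz extended the linear analysis across the parameter space of the power law and to small scales \cite{VS2011}; see also \cite{HVZ,VS2012,Yang2019}. Top-hat collapse was studied in \cite{Carames2014,LiXu,Velten2014}, and Ref.~\cite{Carames2014} found that the viscosity needed for acceleration suppresses halo formation. Recent work constrains broader families of viscosity laws through their background dynamics \cite{Moreno2026}.

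These studies leave three gaps. First, linear theory says little about a fluid which fragments before its pressure becomes important. For the Chaplygin gas it has been argued that early clumping separates the fluid into a dense phase resembling CDM and a dilute phase resembling $\Lambda$, and so removes the linear objections \cite{Avelino2004,Avelino2014,Abdullah,Hashim}. A viscosity which is small at high densities might seem to do the same. The top-hat model cannot settle this, since it omits the pressure gradient at the edge of the clump. Second, the quantitative results on structure formation concern particular functions $\eta(\rho)$. Third, causal viscosity can behave differently. Piattella, Fabris and Zimdahl \cite{PFZ} found that a truncated Israel--Stewart fluid gives a linear potential close to that of $\Lambda$CDM when its squared viscous sound speed lies in the range $10^{-11}\ll c_{b}^{2}\lesssim10^{-8}$.

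Here we address all three. The physical argument is short. Cosmic acceleration needs a tension comparable to the mean energy density, while a halo can maintain pressure differences only of order $\rho V^{2}$, where $V$ is its internal velocity. The tension must therefore reach into the halo, and a viscous fluid under tension expands. The difficulty is that the rate of this expansion depends on the unknown $\eta$ at halo densities. We remove this dependence by comparing two worldlines. Two of our tools, the integral of $\eta/\rho$ and the integration of the momentum equation along particle paths, are adapted from the theory of the compressible Navier--Stokes equations, where they are used to bound the density \cite{Hoff,VK,Lions}.

In \S~\ref{sect:Equations} we put the conservation laws into the form we need. In \S~\ref{sect:Background} we fix the background and recover the linear damping of \cite{LB}. The main inequalities are derived in \S~\ref{sect:Nonlinear} and confronted with halos in \S~\ref{sect:Impulse}. Causal viscosity is the subject of \S~\ref{sect:Causal}, and \S~\ref{sect:conclusion} lists the possibilities that remain. The statements labelled (I)--(V) are exact. The numbers used to apply them are analytical estimates, and no simulation or fit to data is involved.

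\section{The Field Equations}

\label{sect:Equations}

We set $c=1$ and $u^{a}u_{a}=1$. The dark fluid has the energy-momentum tensor
\begin{equation}
T_{ab}=(\rho+p)u_{a}u_{b}-pg_{ab},
\end{equation}
which is conserved on its own. Baryons and radiation affect it only through the metric, which we leave arbitrary. We consider smooth solutions with $\rho>0$. With an overdot denoting the derivative with respect to the proper time $s$, and $\theta=\nabla_{a}u^{a}$, energy conservation reads
\begin{equation}\label{eq:energy}
\dot{\rho}+(\rho+p)\theta=0.
\end{equation}
Unless stated otherwise the pressure is
\begin{equation}\label{eq:eckart}
p=-\eta(\rho)\theta,
\end{equation}
where $\eta$ is any continuous non-negative function.

It is convenient to trade the density for
\begin{equation}\label{eq:X}
X(\rho)=\int^{\rho}\eta(\rho')\frac{d\rho'}{\rho'},
\end{equation}
which is a non-decreasing function of $\rho$ with the dimensions of pressure times time. Eqs.~(\ref{eq:energy}, \ref{eq:eckart}) then give
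\begin{equation}\label{eq:Xdot}
\dot{X}=p+\frac{p^{2}}{\rho}.
\end{equation}

Now introduce coordinates $(t,x^{i})$, with $x^{i}$ comoving coordinates in a periodic box of arbitrary size. An overbar denotes the average over $d^{3}x$ at fixed $t$. We define the mean tension and the local pressure excess by
\begin{equation}
\sigma(t)=-\bar{p},\qquad D=p+\sigma.
\end{equation}
Let $v^{i}=u^{i}/u^{0}$, let $d/dt=\partial_{t}+v^{i}\partial_{i}$ be the derivative along the flow, and let $N=ds/dt$. Substituting $p=D-\sigma$ into Eq.~(\ref{eq:Xdot}), we obtain
\begin{equation}\label{eq:master}
\frac{dX}{dt}=-\sigma+\frac{\sigma^{2}}{\rho}+f,\qquad f=D+r,
\end{equation}
where
\begin{equation}\label{eq:r}
r=\frac{D(D-2\sigma)}{\rho}+(N-1)\,p\left(1+\frac{p}{\rho}\right).
\end{equation}
The term $r$ is a relativistic correction. If $\sigma\geq0$, $\rho+p\geq0$, $|D|\leq\epsilon\rho$ and $|N-1|\leq\epsilon\leq1$, then $|p|\leq\sigma+\epsilon\rho$ and $0\leq1+p/\rho\leq2$, so that
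\begin{equation}\label{eq:rbound}
|r|\leq4\epsilon\sigma+3\epsilon^{2}\rho.
\end{equation}

The excess $D$ is determined by momentum conservation. With $K^{ab}=(\rho+p)u^{a}u^{b}$, the spatial components of $\nabla_{a}T^{a}{}_{b}=0$ are
\begin{equation}
\partial_{i}p=\frac{\partial_{a}(\sqrt{-g}\,K^{a}{}_{i})}{\sqrt{-g}}-\frac{1}{2}K^{ab}\partial_{i}g_{ab}.
\end{equation}
Let $a(t)$ be the mean scale factor and $H$ its Hubble rate, and define the momentum density $q_{i}=-K^{0}{}_{i}$. Since $K^{j}{}_{i}=-q_{i}v^{j}$, we have
\begin{eqnarray}
\partial_{i}p&=&-\partial_{t}q_{i}-3Hq_{i}-\partial_{j}(q_{i}v^{j})+F_{i},\label{eq:euler}\\
F_{i}&\equiv&-\frac{1}{2}K^{ab}\partial_{i}g_{ab}-q_{i}\frac{d}{dt}\ln\frac{\sqrt{-g}}{a^{3}}.
\end{eqnarray}
Here $F_{i}$ is the gravitational force density. Let $\nabla^{-2}$ be the inverse, with zero mean, of the flat Laplacian on the box, and put
\begin{equation}
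W=\nabla^{-2}\partial_{i}q_{i},\qquad U=\nabla^{-2}\partial_{i}F_{i}.
\end{equation}
Applying $\nabla^{-2}\partial_{i}$ to Eq.~(\ref{eq:euler}) gives $D$ on the left-hand side. Using $\partial_{t}W=dW/dt-v^{j}\partial_{j}W$ on the right, we find
\begin{eqnarray}
D&=&-\frac{dW}{dt}+Q,\label{eq:D}\\
Q&\equiv&U-3HW+v^{j}\partial_{j}W-\nabla^{-2}\partial_{i}\partial_{j}(q_{i}v^{j}).\label{eq:Q}
\end{eqnarray}
The \emph{impulse} received by a fluid element between two times is therefore
\begin{eqnarray}\label{eq:J}
J[t_{1},t_{2}]&\equiv&\int_{t_{1}}^{t_{2}}f\,dt\nonumber\\
&=&W(t_{1})-W(t_{2})+\int_{t_{1}}^{t_{2}}(Q+r)\,dt,
\end{eqnarray}
with all quantities evaluated on its worldline. No approximation has been made. Note that $W$ and $Q$ contain neither the viscosity nor the acceleration of the fluid. They are built from its densities and velocities and from the gravitational field, which are the quantities a viable model must get right.

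\section{The Background Evolution}

\label{sect:Background}

When the metric is close to a Friedmann one, small-scale gravitational backreaction cannot act as dark energy \cite{GW}. The acceleration must then come from the mean tension, and the mean density obeys
\begin{equation}\label{eq:mean}
\frac{d\bar{\rho}}{dt}=-3H(\bar{\rho}-\sigma).
\end{equation}
We do not compute $\sigma$ from a homogeneous solution of Eq.~(\ref{eq:eckart}), since clumping could change that solution. We treat it as a function measured through the expansion history. For numerical values we use the $\Lambda$CDM history with $H_{0}=68~\mathrm{km\,s^{-1}Mpc^{-1}}$ and $\Omega_{\mathrm{B}}=0.05$, for which
\begin{equation}
\sigma=0.69\rho_{c},\qquad\bar{\rho}=\left[0.69+0.26(1+z)^{3}\right]\rho_{c},
\end{equation}
where $\rho_{c}$ is the present critical density. Thus $\sigma=\rho_{\Lambda}\simeq9\times10^{-8}M_{\odot}\,\mathrm{pc}^{-3}$.

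The background will enter our inequalities only through
\begin{equation}\label{eq:I}
\mathcal{I}=\int_{t_{1}}^{t_{2}}\sigma\left(1-\frac{\sigma}{\rho_{\ast}}\right)dt,
\end{equation}
where $\rho_{\ast}$ is a threshold density. Take $t_{1}$ at $z=1$ and $t_{2}$ today, so that $t_{2}-t_{1}=0.55/H_{0}$. Take also $\rho_{\ast}=\bar{\rho}(t_{1})=4.0\sigma$, which is $2.9$ times the present mean density. Then
\begin{equation}\label{eq:Inum}
\mathcal{I}=0.41\,\sigma/H_{0}.
\end{equation}

As a check on Eq.~(\ref{eq:master}), set $f=0$ and consider a small density contrast $\Delta$, so that $\delta X=\eta\Delta$. Linearizing gives $d(\eta\Delta)/dt=-\sigma^{2}\Delta/\bar{\rho}$. With $\sigma=3H\eta=-w\bar{\rho}$ and $\tilde{m}=d\ln\eta/d\ln\rho$, this becomes
\begin{equation}
\frac{d\ln\Delta}{d\ln a}=3\left[w+\tilde{m}(1+w)\right].
\end{equation}
This is exactly the large-$k$ limit, $C_{2}\Delta'+C_{4}\Delta=0$, of the perturbation equation in \cite{LB}. The over-damping found there is thus the linearized behaviour of a fluid whose pressure is uniform.

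\section{The Evolution of Nonlinear Density Perturbations}

\label{sect:Nonlinear}

We begin with the simplest case, a region which has stopped expanding. Suppose only that $p\geq0$ whenever $\theta\leq0$. This holds for $p=p_{0}-\eta\theta$ with any equilibrium pressure $p_{0}\geq0$ and any $\eta\geq0$, even if $\eta$ depends on the temperature or on $\theta$ itself. Wherever $\theta\leq0$ we then have $D\geq\sigma$, and integrating Eq.~(\ref{eq:D}) gives the following.

\medskip\noindent(I) \emph{An element with $\theta\leq0$ throughout $[t_{1},t_{2}]$ obeys}
\begin{equation}\label{eq:turn}
\int_{t_{1}}^{t_{2}}\sigma\,dt\leq W(t_{1})-W(t_{2})+\int_{t_{1}}^{t_{2}}Q\,dt.
\end{equation}

In a real halo $\theta$ may change sign many times, so we now return to Eq.~(\ref{eq:eckart}) and drop the condition on $\theta$. If $\rho\geq\rho_{\ast}$ on a worldline throughout $[t_{1},t_{2}]$, then $\sigma^{2}/\rho\leq\sigma^{2}/\rho_{\ast}$, and Eq.~(\ref{eq:master}) integrates to
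\begin{equation}\label{eq:descent}
X(\rho(t_{2}))\leq X(\rho(t_{1}))-\mathcal{I}+J[t_{1},t_{2}].
\end{equation}
Since $X$ is non-decreasing, the viscosity can be eliminated.

\medskip\noindent(II) \emph{For any $\eta(\rho)\geq0$, an element which has $\rho\geq\rho_{\ast}$ throughout $[t_{1},t_{2}]$ and $\rho(t_{2})\geq\rho(t_{1})$ obeys}
\begin{equation}\label{eq:undiluted}
\mathcal{I}\leq J[t_{1},t_{2}].
\end{equation}

This is an equality for an element held at $\rho=\rho_{\ast}$, so the threshold $\mathcal{I}$ cannot be raised.

For the power law with $m<0$, Eq.~(\ref{eq:descent}) says more. Here $X=\alpha\rho^{m}/m$ is negative at all densities, so an element that stays above $\rho_{\ast}$ must have
\begin{equation}
\mathcal{I}\leq J[t_{1},t_{2}]+\alpha\rho_{\ast}^{m}/|m|,
\end{equation}
however dense it was at first. The best fit of \cite{LB} has $m=-0.4$ and $\alpha\bar{\rho}_{0}^{m}\simeq\sigma/3H_{0}$. For $\rho_{\ast}=200\bar{\rho}_{0}$ the last term is $0.10\,\sigma/H_{0}$. If $J$ is small, every element of every halo in that model is therefore diluted below $200\bar{\rho}_{0}$ within about a tenth of a Hubble time.

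For a general $\eta$ a loophole remains. If $\eta$ is very large at halo densities, the dilution required by Eq.~(\ref{eq:descent}) could be too slow to notice. However, the same large viscosity also resists the formation of the halo. To make this precise we compare two worldlines, A and B, and set $Z=X(\rho_{A})-X(\rho_{B})$. From Eq.~(\ref{eq:master}),
\begin{equation}\label{eq:Z}
\frac{dZ}{dt}=\sigma^{2}\left(\frac{1}{\rho_{A}}-\frac{1}{\rho_{B}}\right)+f_{A}-f_{B}.
\end{equation}
The first term is non-positive whenever $\rho_{A}\geq\rho_{B}$. Choose an initial time $t_{i}\leq t_{1}$ and define
\begin{eqnarray}
Z_{i}&=&\max\{Z(t_{i}),0\},\\
J_{AB}&=&\max_{t_{i}\leq t\leq t_{1}}\left(J_{A}[t,t_{1}]-J_{B}[t,t_{1}]\right).
\end{eqnarray}

Suppose that $\rho_{B}(t_{1})\leq\rho_{\ast}$ and that $\rho_{A}\geq\rho_{\ast}$ throughout $[t_{1},t_{2}]$. Let $t'$ be the earliest time in $[t_{i},t_{1}]$ such that $\rho_{A}\geq\rho_{B}$ on all of $[t',t_{1}]$. Either $t'=t_{i}$, or by continuity $\rho_{A}(t')=\rho_{B}(t')$. In both cases $Z(t')\leq Z_{i}$. Integrating Eq.~(\ref{eq:Z}) from $t'$ to $t_{1}$ then gives
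\begin{equation}\label{eq:Z1}
Z(t_{1})\leq Z_{i}+J_{AB}.
\end{equation}
On the other hand, monotonicity of $X$ and Eq.~(\ref{eq:descent}) give
\begin{eqnarray}
X(\rho_{B}(t_{1}))&\leq&X(\rho_{\ast})\ \leq\ X(\rho_{A}(t_{2}))\nonumber\\
&\leq&X(\rho_{A}(t_{1}))-\mathcal{I}+J_{A}[t_{1},t_{2}],
\end{eqnarray}
that is, $\mathcal{I}\leq Z(t_{1})+J_{A}[t_{1},t_{2}]$. Combining this with Eq.~(\ref{eq:Z1}), we arrive at our main result.

\medskip\noindent(III) \emph{For any $\eta(\rho)\geq0$, if an element B has $\rho_{B}(t_{1})\leq\rho_{\ast}$, then an element A can have $\rho_{A}\geq\rho_{\ast}$ throughout $[t_{1},t_{2}]$ only if}
\begin{equation}\label{eq:main}
\mathcal{I}\leq E\equiv Z_{i}+J_{AB}+J_{A}[t_{1},t_{2}].
\end{equation}

Nothing has been assumed about how A became dense or whether it is being diluted. The viscosity appears explicitly only in $Z_{i}$, which can be evaluated at an early time when the universe is nearly homogeneous. In particular, the result covers a fluid which is inviscid at first and fragments long before the acceleration begins.

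Eq.~(\ref{eq:main}) also bounds the density contrast. Suppose that $-\rho_{\ast}<p_{A}<0$ during $[t_{1},t_{2}]$. By Eqs.~(\ref{eq:energy}, \ref{eq:eckart}), $\rho_{A}$ then decreases whenever it is at least $\rho_{\ast}$, so it cannot cross $\rho_{\ast}$ upwards. Hence $E<\mathcal{I}$ implies $\rho_{A}(t_{2})<\rho_{\ast}$. Now take $\rho_{\ast}=\bar{\rho}(t_{1})$, with constant $\sigma$ and with $H$ and $\bar{\rho}$ decreasing. Integrating Eq.~(\ref{eq:mean}) gives
\begin{equation}\label{eq:contrast}
\ln\frac{\rho_{A}(t_{2})}{\bar{\rho}(t_{2})}<\ln\frac{\bar{\rho}(t_{1})}{\bar{\rho}(t_{2})}\leq\frac{3H(t_{1})\,\mathcal{I}}{\sigma}
\end{equation}
whenever $E<\mathcal{I}$. By choosing $t_{1}$ close to $t_{2}$, we see that a bound $E\leq E_{\ast}\ll\sigma/H$ limits the nonlinear overdensity to about $3HE_{\ast}/\sigma$.

The argument generalizes to $p=p_{0}(\rho)-\eta(\rho)\theta$ with $p_{0}$ non-negative and non-decreasing. Eq.~(\ref{eq:master}) is replaced by $dX/dt=-h+f$, where
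\begin{eqnarray}
h&=&(1-\sigma/\rho)(\sigma+p_{0}),\nonumber\\
f&=&ND\left[1+(D-2\sigma-p_{0})/\rho\right]-(N-1)h.
\end{eqnarray}
For $\rho\geq\sigma\geq0$ the function $h$ is non-decreasing in $\rho$ and is at least $\sigma(1-\sigma/\rho)$. These are the only two properties we used. Thus (II) and (III) hold with $J=\int f\,dt$, provided that $\rho\geq\sigma\geq0$ on the worldlines concerned.

\section{The Impulse Available in Halos}

\label{sect:Impulse}

We now estimate the right-hand sides of these inequalities for a fluid that behaves as dark matter is observed to. In a weak potential $\Phi$, and for a small peculiar velocity $V$, we have $q_{i}\simeq a\varrho V_{i}$ and $F_{i}\simeq-\varrho\,\partial_{i}\Phi$, where $\varrho=\rho+p$. We take $\epsilon=10^{-4}$ in Eq.~(\ref{eq:rbound}), which is generous for cold matter in galactic potentials. Then $|r|\lesssim4\times10^{-4}\sigma$ for $\rho\lesssim10^{3}\sigma$.

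Consider first an isolated spherical structure with radial flow. Let $R$ be the physical radius and $g_{N}$ the inward gravitational acceleration. The divergence of the kinetic stress is $\partial_{R}(\varrho V^{2})+2\varrho V^{2}/R$, and the definitions of $W$ and $Q$ reduce to
\begin{eqnarray}
W&=&-\int_{R}^{\infty}\varrho V\,dR',\nonumber\\
Q&=&\int_{R}^{\infty}\varrho\left(g_{N}+3HV+\frac{2V^{2}}{R'}\right)dR'.
\end{eqnarray}
So $Q$ is essentially the weight of the overlying fluid plus a ram pressure. For an isothermal halo with circular speed $V_{c}$ we have $\varrho=V_{c}^{2}/4\pi GR^{2}$ and $g_{N}=V_{c}^{2}/R$. If $|V|\leq V_{c}$, then
\begin{equation}\label{eq:iso}
|W|\leq\varrho V_{c}R,\qquad|Q|\leq\frac{3}{2}\varrho V_{c}^{2}+3H\varrho V_{c}R.
\end{equation}
For $V_{c}=200~\mathrm{km\,s^{-1}}$ and $R\geq100$~kpc this gives $|Q|\lesssim6\times10^{-4}\sigma$ and $|W|\lesssim10^{-5}\sigma/H_{0}$. The surrounding large-scale structure adds terms of order $\bar{\rho}\Phi\lesssim10^{-4}\sigma$. Since $z=1$, therefore,
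\begin{equation}\label{eq:Jnum}
|J|\lesssim10^{-3}\sigma/H_{0},
\end{equation}
which is smaller than Eq.~(\ref{eq:Inum}) by a factor of about $400$. By (I) and (II), the fluid in the outer halo and the infall region can neither stay at rest nor be compressed.

To apply (III) we also need the earlier history. We start at $z_{i}=100$, and take A to be accreted from the diffuse medium and B to lie in a nearby underdense region. For a linear growing mode in the matter era, $W=-\bar{\rho}\Phi t$ and $Q=\bar{\rho}\Phi$. These cancel in Eq.~(\ref{eq:D}), as they must in free fall. Even if we ignore the cancellation, $J_{AB}$ is only about $2\bar{\rho}_{i}t_{i}\,\delta\Phi$, where $\delta\Phi$ is the potential difference between A and B. With $\bar{\rho}_{i}t_{i}\simeq460\,\sigma_{0}/H_{0}$, and $\delta\Phi\sim3\times10^{-6}$ across $10$~Mpc, we get $J_{AB}\lesssim3\times10^{-3}\sigma_{0}/H_{0}$. Here $\sigma_{0}$ is the present tension. The initial term is
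\begin{equation}\label{eq:Zi}
Z_{i}\simeq\eta_{i}\Delta_{i}=\frac{|w_{i}|\bar{\rho}_{i}\Delta_{i}}{3H_{i}}\simeq230\,|w_{i}|\Delta_{i}\,\frac{\sigma_{0}}{H_{0}},
\end{equation}
where $\Delta_{i}$ is the initial fractional density difference between A and B. For the $\Lambda$CDM history $|w_{i}|\simeq3\times10^{-6}$, and $Z_{i}$ is negligible. Altogether $E\lesssim4\times10^{-3}\sigma_{0}/H_{0}$, a hundred times less than $\mathcal{I}$. Eq.~(\ref{eq:contrast}) then allows an overdensity of only about one per cent, which contradicts the assumption that A belongs to a halo.

Spherical symmetry is not essential to these conclusions. Let $\|\cdot\|$ denote the root mean square over the box. The Fourier multiplier of $\nabla^{-2}\partial_{i}\partial_{j}$ is $k_{i}k_{j}/k^{2}$. Parseval's identity therefore gives $\|\partial W\|\leq\|q\|$, and bounds the last term of Eq.~(\ref{eq:Q}) by the root mean square of $|q||v|$. Hence
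\begin{equation}\label{eq:parseval}
\|Q\|\leq\|U\|+3H\|W\|+2\max|v|\,\|q\|.
\end{equation}
Let $n$ be the conserved particle number density and $\mathcal{N}=\sqrt{-g}\,nu^{0}$, so that the flow preserves the measure $\mathcal{N}d^{3}x$. Consider the elements which satisfy the hypotheses of (II), keep $\mathcal{N}\leq C\bar{\mathcal{N}}$ during $[t_{1},t_{2}]$, and have $\int|r|\,dt\leq r_{\ast}<\mathcal{I}$. By Eqs.~(\ref{eq:J}, \ref{eq:undiluted}) each of them obeys
\begin{equation}
\mathcal{I}-r_{\ast}\leq|W(t_{1})|+|W(t_{2})|+\int_{t_{1}}^{t_{2}}|Q|\,dt.
\end{equation}
We take the $L^{2}$ norm of this over these elements, using the particle measure normalized to one in the whole box. At any time the norm of a field $\chi$ is at most $\sqrt{C}\|\chi\|$, so Minkowski's inequality gives the following.

\medskip\noindent(IV) \emph{The fraction $\mu$ of the dark particles lying in such elements satisfies}
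\begin{equation}\label{eq:fraction}
\mu\leq C\left[\frac{\|W(t_{1})\|+\|W(t_{2})\|+\int_{t_{1}}^{t_{2}}\|Q\|\,dt}{\mathcal{I}-r_{\ast}}\right]^{2}.
\end{equation}

As an illustration, let all speeds be below $3000~\mathrm{km\,s^{-1}}$, and let $\|\varrho V\|\lesssim0.05\sigma$, which is of the order expected from clusters. Let $\|U\|$ and $H\|W\|$ be below $10^{-4}\sigma$. Then $\mu\lesssim10^{-5}C$. For $C=200$, only a fraction of a per cent of the dark matter could be in these collapsing or settled regions, whatever their shape.

These estimates fail only for objects whose own weight competes with the tension. A clump of surface density $\Sigma$ has $Q\sim G\Sigma^{2}$, so it needs
\begin{equation}\label{eq:Sigma}
\Sigma\gtrsim(\sigma/G)^{1/2}\sim10^{3}M_{\odot}\,\mathrm{pc}^{-2}.
\end{equation}
The clumps invoked to rescue the Chaplygin gas form on comoving kiloparsec scales at $z\simeq50$ \cite{Abdullah,Hashim}. At their virial density they have $\Sigma$ of a few $M_{\odot}\,\mathrm{pc}^{-2}$, and so $Q\sim10^{-5}\sigma$. Clumps of this kind made of viscous fluid would not survive the accelerated era.

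\section{Causal Viscosity}

\label{sect:Causal}

In a causal theory the pressure relaxes over a time $\tau$ \cite{IS}. We write its evolution as
\begin{equation}\label{eq:causal}
\dot{p}=c_{\infty}^{2}(\rho,p)\,\dot{\rho}+\frac{p_{0}-p}{\tau},
\end{equation}
where $p_{0}\geq0$ and $\tau>0$ may vary in any continuous way along the worldline. The quantity $c_{\infty}$ is the high-frequency sound speed, and hyperbolicity requires that it be real \cite{BDN}. The truncated Israel--Stewart law $\tau\dot{\Pi}+\Pi=-\eta\theta$, with $p=p_{0}+\Pi$ and coefficients depending on $\rho$, has this form with
\begin{equation}
c_{\infty}^{2}=\frac{dp_{0}}{d\rho}+\frac{\eta}{\tau(\rho+p)}.
\end{equation}
The full theory with barotropic coefficients \cite{PFZ} differs only by further terms in $c_{\infty}^{2}$. Relaxation laws of this type also describe non-Newtonian fluids far from equilibrium \cite{GN}.

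Consider a stretch $s_{1}\leq s\leq s_{2}$ of a worldline on which $p\leq p_{0}$. Let its state stay in a closed rectangle of the $(\rho,p)$ plane on which $c_{\infty}^{2}$ is non-negative and continuously differentiable. We extend $c_{\infty}^{2}$ to other pressures by giving it its value on the nearest edge. Through each state there then passes exactly one solution of
\begin{equation}
\frac{dP}{d\rho}=c_{\infty}^{2}(\rho,P),
\end{equation}
which we call a frozen curve. These curves are non-decreasing and do not cross. By Gr\"{o}nwall's inequality, the gap between two of them changes from one density to another by a factor between $e^{-L}$ and $e^{L}$, where
\begin{equation}
L=\int\max_{p}\left|\frac{\partial c_{\infty}^{2}}{\partial p}\right|d\rho
\end{equation}
is taken over the rectangle.

Let $\xi(s)$ be the value, at the initial density $\rho(s_{1})$, of the frozen curve through the current state. It is a Lipschitz function of $s$. By Eq.~(\ref{eq:causal}), in a short time $\delta s$ the state moves above the curve on which it started by $(p_{0}-p)\delta s/\tau+o(\delta s)$. Consequently
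\begin{equation}
\dot{\xi}\geq e^{-L}(p_{0}-p)/\tau
\end{equation}
almost everywhere. Now $\xi(s_{1})=p(s_{1})$. If $\rho(s_{2})\geq\rho(s_{1})$, we also have $\xi(s_{2})\leq p(s_{2})$, because the frozen curves are non-decreasing. Integration gives the causal counterpart of (II).

\medskip\noindent(V) \emph{An element with $p\leq p_{0}$ throughout $[s_{1},s_{2}]$ and $\rho(s_{2})\geq\rho(s_{1})$ obeys}
\begin{equation}\label{eq:relax}
\int_{s_{1}}^{s_{2}}\frac{p_{0}-p}{\tau}\,ds\leq e^{L}\left[p(s_{2})-p(s_{1})\right].
\end{equation}

If $\dot{\rho}\geq0$ throughout, this follows directly from Eq.~(\ref{eq:causal}) with $e^{L}$ replaced by one. In that case $c_{\infty}^{2}\geq0$ may depend on any other variables as well.

To apply (V) we need an instantaneous bound $|D|\leq D_{\ast}$. We therefore assume that the halo changes no faster than on its dynamical time, so that $dW/dt$ and $Q$ are both of order $\rho V_{c}^{2}$ at most. Let $S=s_{2}-s_{1}$, and define the harmonic mean relaxation time by $S/\tau_{\ast}=\int ds/\tau$. If $D_{\ast}$ is less than the smallest tension $\sigma_{\min}$ in the interval, then $p_{0}-p\geq\sigma_{\min}-D_{\ast}>0$, and Eq.~(\ref{eq:relax}) becomes
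\begin{equation}\label{eq:tau}
\frac{S}{\tau_{\ast}}\leq e^{L}\,\frac{\sigma(t_{1})-\sigma(t_{2})+2D_{\ast}}{\sigma_{\min}-D_{\ast}}.
\end{equation}
For constant tension, with $D_{\ast}=10^{-3}\sigma$ and $S=0.55/H_{0}$, we find
\begin{equation}
\tau_{\ast}\gtrsim270\,e^{-L}H_{0}^{-1}.
\end{equation}
A fall of 20\% in the tension since $z=1$ would still require $\tau_{\ast}\gtrsim2e^{-L}H_{0}^{-1}$. A rise of more than $2D_{\ast}$ is impossible for every $\tau$.

We can now return to the model of \cite{PFZ}. It has $p_{0}=0$ and $\eta=c_{b}^{2}\rho\tau$ with $c_{b}$ constant. Its $\Lambda$CDM background fixes
\begin{equation}
\frac{1}{\tau}=\frac{c_{b}^{2}\rho}{\sigma}\sqrt{24\pi G\rho},
\end{equation}
which is Eq.~(4.17) of that paper with $n=2$. In regions near the mean density the pressure changes only by an amount of order $c_{b}^{2}\bar{\rho}$ per Hubble time, so $\sigma$ stays constant to the accuracy we need. This slow relaxation is why the model passes the linear test. In halos, however, the relaxation rate grows as $\rho^{3/2}$. Since $c_{\infty}^{2}=c_{b}^{2}\rho/(\rho+p)$, we have $L\simeq c_{b}^{2}\ln(\rho_{\max}/\rho_{\min})$ there, which is negligible. For an undiluted element that stays at densities above $\rho_{h}$, Eq.~(\ref{eq:tau}) gives
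\begin{equation}\label{eq:cb}
c_{b}^{2}\lesssim\frac{2D_{\ast}/\rho_{h}}{S\sqrt{24\pi G\rho_{h}}}.
\end{equation}
This is stronger than the Jeans condition $c_{b}^{2}\lesssim V_{c}^{2}$ by roughly the number of dynamical times in $S$, because the effect of relaxation accumulates.

The centres of dwarf spheroidal galaxies have $\rho_{h}\simeq0.1M_{\odot}\,\mathrm{pc}^{-3}$ \cite{Read}. We take $D_{\ast}=\rho_{h}(15~\mathrm{km\,s^{-1}})^{2}\simeq3\times10^{-3}\sigma$. If such a core has kept its fluid at undiminished density for $S=8$~Gyr, then $S\sqrt{24\pi G\rho_{h}}\simeq1.5\times10^{3}$ and
\begin{equation}
c_{b}^{2}\lesssim3\times10^{-12}.
\end{equation}
This lies below the entire interval $10^{-11}\ll c_{b}^{2}\lesssim10^{-8}$. The lower end of that interval expresses the requirement that the fluid be close to equilibrium at matter--radiation equality \cite{PFZ}. The model cannot meet that requirement and also preserve these cores.

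\section{Discussion and Conclusions}

\label{sect:conclusion}

We have followed a bulk viscous dark fluid along its worldlines, without linearizing and without choosing a viscosity law. The central result is Eq.~(\ref{eq:main}). Its left-hand side is set by the measured tension, and its right-hand side by the initial data and by the stresses in the structures the fluid has passed through. For diffuse halos grown from cold initial conditions we estimate that the inequality is violated by two orders of magnitude. The failure found in linear theory by Li and Barrow \cite{LB} therefore persists at any density contrast. It is not cured by changing $\eta(\rho)$, or by letting the fluid form ordinary halos before the acceleration starts. For causal fluids Eq.~(\ref{eq:tau}) plays the corresponding role, and it constrains a model which the linear test could not exclude.

Our inequalities assume smooth flows with isotropic stress, and so do not cover shocks or media with shear stresses. Within this class they leave the following possibilities.

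\begin{enumerate}
\item The equilibrium pressure may be negative. The example $p_{0}=-\sigma$, $\eta=0$ is exactly $\Lambda$CDM, so the hypothesis $p_{0}\geq0$ cannot be dropped. The acceleration is then no longer produced by viscosity.

\item The tension may be frozen in. In the limit $\tau\rightarrow\infty$, $c_{\infty}\rightarrow0$, Eq.~(\ref{eq:causal}) keeps $p$ constant and again gives $\Lambda$CDM. Eq.~(\ref{eq:tau}) shows how slow the relaxation in halos must be. The tension is then a relic of the initial state, and has nothing to do with the present rate of expansion.

\item The stress $Q$ may be as large as $\sigma$. This needs either flows much faster than those of ordinary halos, or dark matter locked in bodies satisfying Eq.~(\ref{eq:Sigma}). We have not excluded the formation of such bodies. In that case halos would be swarms of compact objects, and the diffuse viscous fluid would be only a model of dark energy.

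\item The initial term $Z_{i}$ may be large. By Eq.~(\ref{eq:Zi}) this needs $|w_{i}|\Delta_{i}\gtrsim2\times10^{-3}$ at $z=100$, so that $|w_{i}|$ must be at least of order one per cent at that time. This evades (III), but not (I), (II) or (IV). Overdensities could then arise through unequal rates of expansion, but diffuse matter still could not collapse while the universe accelerates.
\end{enumerate}

In none of these cases does one viscous fluid both collapse into diffuse halos and generate the cosmic tension through its expansion. A unified model which has such halos needs a negative pressure that survives where the expansion has stopped, and ordinary bulk viscosity does not provide one.

\end{document}
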